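\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dn}{\partial_{\mathbf n}}

\title[The inverse scattering series at arbitrary contrast]{Convergence of the Inverse Scattering Series at Arbitrary Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known convergence theorems for the inverse scattering series require the scattering to be weak. We show that no such condition is needed when the absorption is constant on the cells of a cubic grid. For every grid and every bound on the contrast, the linearized problem has a left inverse for which the series converges geometrically to the true absorption. This holds for diffuse waves, at a rate independent of the grid, and for scalar waves at any frequency. For a general choice of the linear inverse we find the optimal radius of convergence. Finally, we show that for unrestricted absorptions smallness is unavoidable: if $d$ degrees of freedom are resolved in dimension $n$, the terms of the series remain bounded only up to contrast of order $\exp(-cd^{1/n})$, and this is sharp apart from the value of $c$.
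\end{abstract}

\maketitle

\section{Introduction}

In optical tomography one illuminates a strongly scattering body, records the light that leaves through its surface, and tries to infer the absorption $\eta$ inside~\cite{Arridge}. For small $\eta$ the data are given by the Born series $\phi=K_1\eta+K_2(\eta,\eta)+\cdots$. Once an approximate inverse $\K_1$ of $K_1$ has been chosen, this series can be reverted. The result is the inverse scattering series, also called the inverse Born series. The idea goes back to Jost and Kohn~\cite{JK} and was applied to optical tomography in~\cite{MOS}.

Moskow and Schotland~\cite{MS} proved bounds of the form $\|K_j\|\le\nu\mu^{j-1}$, and showed that the inverse series converges for small data if $\|\K_1\|<1/(\mu+\nu)$. This condition forces $\|\K_1K_1\|<1$, so it excludes every $\K_1$ that inverts $K_1$ on a nonzero subspace. Hoskins and Schotland~\cite{HS} removed it and obtained convergence for
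\begin{equation}
\label{HSradius}
\|\K_1\phi\|<\frac{\sqrt{16A_*^2+1}-4A_*}{2\mu}\ ,\qquad A_*=\max\{2,\nu\|\K_1\|\}\ .
\end{equation}
This is the criterion in current use~\cite{SY,STW}. For finite graphs with $K_1$ invertible, a larger radius had been found by Chung, Gilbert, Hoskins and Schotland~\cite{CGHS}. Both radii are of order $1/\|\K_1\|$, which is minute for an ill-posed problem. It is therefore natural to ask whether smallness is needed at all. We prove three results on this question.

The main result, Theorem~\ref{global}, removes the smallness condition for absorptions that are constant on each of finitely many pixels or voxels. Given the voxels and any $M>0$, there is one left inverse $\K_1$ for which the series converges geometrically to $\eta$ whenever $-1\le\eta\le M$. The Born series is not required to converge. A single illumination suffices, with detectors on any open part of the boundary.

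The second result concerns an arbitrary $\K_1$. Theorem~\ref{radius} replaces the right side of (\ref{HSradius}) by $(\sqrt{1+A}-\sqrt A\,)^2/\mu$, where $A=\nu\|\K_1\|$, which is always more than three times as large. This is the radius of~\cite{CGHS}, extended to the continuum and to regularized inverses. Theorem~\ref{optimal} shows that it is optimal.

The third result shows that there is no estimate uniform in the regularization when $\eta$ is unrestricted. If $\K_1K_1$ resolves $d$ degrees of freedom, then the first term of the series is at least $ct^2\exp(cd^{1/n})$ for some $\eta$ with $0\le\eta\le t$ (Theorem~\ref{blowup}). The truncated singular value decomposition shows that the exponent $1/n$ is correct (Theorem~\ref{svd}).

The main result rests on the fact that every polynomial in the voxel values, without constant term, can be approximated by a \emph{linear} functional of the data. Our proof builds on the principle that corners and edges always scatter~\cite{BPS,EH}, and on the voxel-by-voxel argument by which Bl{\aa}sten and Liu~\cite{BL} obtained uniqueness from one measurement. The new step is to follow the powers of the logarithm in an edge expansion of Kondrat'ev type~\cite{Kon}, which separates the powers of a voxel value. The dual statement, that averaged data determine all moments of the voxel values, is related to work of C\^arstea~\cite{Car}. He recovers mixed moments from the averaged Green's operator, and shows that averaged boundary data do not in general determine the mean potential. Measurements were designed to make Newton's method converge globally, for a Robin transmission problem, by Harrach~\cite{Har}. The third result uses a dimension count in the spirit of Mandache~\cite{Man}. It should be compared with the Calder\'on problem, where the unregularized Born approximation exists for radial potentials~\cite{DMMN} and can fail to exist for nonradial conductivities in the disk~\cite{CMMS}.

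Section~2 describes the forward problem and proves the approximation property. Section~3 contains the convergence theorems, and Section~4 treats the dependence on the regularization. Scalar waves are considered in Section~5. Section~6 states what remains open.

\section{Forward Problem}

Let $\Omega\subset\R^n$, with $n=2$ or $3$, be bounded, connected and smooth, and let $B_a\subset\Omega$ be the closed ball of radius $a$ about the origin. A source density $f$ on the boundary produces a diffuse wave $u$ with
\begin{equation}
\label{pde}
-\Delta u+k^2(1+\eta)u=0\ \text{ in }\Omega\ ,\qquad u+\ell\,\dn u=\ell f\ \text{ on }\partial\Omega\ .
\end{equation}
Here $k,\ell>0$ and $\eta$ is supported in $B_a$. Physical absorptions satisfy $\eta\ge-1$, but we also allow complex $\eta$. Let $G$ be the Green's function for $\eta=0$ with the homogeneous boundary condition. It is symmetric, and by the maximum principle
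\begin{equation}
\label{green}
\inf_{B_a\times B_a}G>0\ ,\qquad k^2\int_\Omega G(x,y)\,dy\le1\ .
\end{equation}
Problem (\ref{pde}) is equivalent to $u=u_0-k^2G(\eta u)$, where $u_0=\int_{\partial\Omega}G(\cdot,x)f(x)\,dx$.

We call $\eta\in L^2(B_a)$ \emph{regular} if $I+k^2G\eta$ is invertible on $C(B_a)$. The operator $G\eta$ is compact, and the regular $\eta$ form an open set. On this set the scattering data
\begin{equation}
\label{data}
\phi_\eta(x,x')=k^2\int_{B_a}G(x',y)\,\eta(y)\big[(I+k^2G\eta)^{-1}G(\cdot,x)\big](y)\,dy\ ,\qquad x,x'\in\partial\Omega\ ,
\end{equation}
depend holomorphically on $\eta$, and $u_0-u=\int f(x)\phi_\eta(x,\cdot)\,dx$ on $\partial\Omega$. Let $\lambda_1>0$ be the lowest eigenvalue of $-\Delta$ with the homogeneous boundary condition, and put
\begin{equation*}
\beta=1+\lambda_1/k^2>1\ .
\end{equation*}
If $u$ solves (\ref{pde}) with $f=0$, integration by parts gives $\int(\beta+\operatorname{Re}\eta)|u|^2\le0$. Hence every bounded $\eta$ with $\operatorname{Re}\eta>-\beta$ is regular.

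Fix $2\le p\le\infty$, and let $X=L^p(B_a)$ and $Y=L^p(\partial\Omega\times\partial\Omega)$. Unlabeled norms refer to these spaces. Expanding (\ref{data}) gives the Born series $\phi_\eta=\sum_{j\ge1}K_j(\eta,\dots,\eta)$, where
\begin{multline*}
K_j(f_1,\dots,f_j)(x,x')\\
=(-1)^{j+1}k^{2j}\int_{B_a^j}G(x,y_1)f_1(y_1)G(y_1,y_2)\cdots f_j(y_j)G(y_j,x')\,dy_1\cdots dy_j\ .
\end{multline*}

\begin{lemma}[{\cite[Section 2]{MS}}]
\label{MSlemma}
There are constants $\mu=\mu_p$ and $\nu=\nu_p$ such that $\|K_j(f_1,\dots,f_j)\|\le\nu\mu^{j-1}\|f_1\|\cdots\|f_j\|$. The Born series converges to $\phi_\eta$ if $\|\eta\|<1/\mu$.
\end{lemma}

To study piecewise constant absorptions we need two local lemmas. For an integer $m$, write $v=\Ord_m$ if $|v(x)|\le C_\epsilon|x|^{m-\epsilon}$ near the origin for every $\epsilon>0$. The first lemma is classical~\cite{Bers}. We recall the proof because we need it for vector-valued functions.

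\begin{lemma}
\label{bers}
Let $v$ be of class $H^2$ near the origin, with values in a Hilbert space. If $m\ge1$ and $\Delta v=\Ord_{m-2}$, then $v=P+\Ord_m$, where $P$ is a harmonic polynomial of degree less than $m$.
\end{lemma}

\begin{proof}
Let $E$ be the fundamental solution of $\Delta$. Let $E_m(x,y)$ be $E(x-y)$ minus its Taylor polynomial of degree $m-1$ at $x=0$; this polynomial is harmonic in $x$. Put $w(x)=\int E_m(x,y)\Delta v(y)\,dy$, the integral being over a small ball. For $|y|>2|x|$ we have $|E_m|\le C|x|^m|y|^{2-n-m}$. For $|y|<2|x|$ we integrate $E(x-y)$ and the Taylor terms separately. The term of degree $j<m$ is at most $C|x|^j|y|^{2-n-j}$, up to a logarithm if $n=2$. Each contribution is $\Ord_m$, so $w=\Ord_m$. The function $v-w$ is harmonic, and we take $P$ to be its Taylor polynomial.
\end{proof}

Let $Q$ be the right-angled wedge $\{|\vartheta|<\pi/4\}$, in polar coordinates $(\varrho,\vartheta)$ if $n=2$ and cylindrical coordinates $(\varrho,\vartheta,t)$ if $n=3$. We write $\chi_Q$ for its indicator function. We say that $w$ is \emph{of type} $(N,L)$ if
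\begin{equation*}
w(x)=\sum_{l=0}^Lb_l(x)\log^l|x|\ ,
\end{equation*}
where each $b_l$ is homogeneous of degree $N$ and bounded on the unit sphere $S$, and $b_L$ is a nonzero harmonic polynomial.

\begin{lemma}
\label{wedge}
If $w$ is of type $(N,L)$, then $\Delta\tilde w=\chi_Qw$ has a solution $\tilde w\in H^2_{\rm loc}(\R^n)$ of type $(N+2,L+1)$.
\end{lemma}

\begin{proof}
Put $m=N+2$ and $\mathcal L=\Delta_S+m(m+n-2)$. The kernel of $\mathcal L$ consists of the spherical harmonics of degree $m$. Let $\Pi_m$ be the orthogonal projection onto it. For $\tilde w=\sum_{l\le L+1}\tilde b_l\log^l|x|$, with $\tilde b_l$ homogeneous of degree $m$, the equation reads
\begin{equation*}
\mathcal L\tilde b_l+(l+1)(2m+n-2)\tilde b_{l+1}+(l+1)(l+2)\tilde b_{l+2}=\chi_Qb_l\quad\text{on }S\ ,
\end{equation*}
where absent coefficients are zero. We solve for $l=L+1,L,\dots,0$. At each step the component $\Pi_m\tilde b_{l+1}$, left free by the previous step, is chosen to make the equation solvable. This gives $\tilde b_l\in H^2(S)\subset L^\infty(S)$, and $\tilde w\in H^2_{\rm loc}$ because $m\ge2$. Moreover $\tilde b_{L+1}$ is a positive multiple of $\Pi_m(\chi_Qb_L)$.

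It remains to show that $\Pi_{N+2}(\chi_QP)\ne0$ for every nonzero homogeneous harmonic polynomial $P$ of degree $N$. This projection vanishes exactly when $\Delta v=\chi_QP$ has a solution in $H^2_{\rm loc}$ that is homogeneous of degree $N+2$. If $n=3$, we may differentiate this equation in $t$, and the derivatives of $v$ remain in $H^2_{\rm loc}$ by elliptic regularity. Replacing $P$ by its last nonzero $t$-derivative, we may therefore assume that $P=\varrho^N(c_+e^{iN\vartheta}+c_-e^{-iN\vartheta})$. Orthogonality of $\chi_QP$ to $\varrho^{N+2}e^{\pm i(N+2)\vartheta}$ gives
\begin{equation*}
\gamma c_++c_-=0=c_++\gamma c_-\ ,\qquad\gamma=\frac{\sin((N+1)\pi/2)}{N+1}\ .
\end{equation*}
If $N\ge1$, then $|\gamma|<1$ and $c_\pm=0$. If $N=0$, then $P=c_++c_-=0$. Both cases contradict $P\ne0$.
\end{proof}

Now let $D_1,\dots,D_d\subset B_a$ be distinct open cells of a cubic grid, with indicator functions $\chi_1,\dots,\chi_d$. We call their span $W$ a \emph{voxel space}, and identify $z\in\CC^d$ with $\sum z_l\chi_l\in W$. Fix a nonzero source $f\in C^\infty(\partial\Omega)$ and a nonempty open set $\Gamma\subset\partial\Omega$. A \emph{measurement} is a linear functional on $Y$ of the form
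\begin{equation*}
L_g\phi=\int_\Gamma\int_{\partial\Omega}f(x)\phi(x,x')g(x')\,dx\,dx'\ ,\qquad g\in C_c(\Gamma)\ .
\end{equation*}

\begin{proposition}
\label{density}
Let $Z\subset W$ be a compact set of regular absorptions. Every polynomial in $z_1,\dots,z_d$ without constant term is a uniform limit on $Z$ of functions $z\mapsto L_g\phi_z$.
\end{proposition}

\begin{proof}
We may assume that $0\in Z$. Let $T$ be a complex measure on $Z$ that annihilates all the functions $L_g\phi_z$. By the Hahn--Banach theorem it suffices to show that $T$ annihilates the polynomials without constant term. All these functions vanish at $0$, so after subtracting a point mass we may assume that $T(Z)=0$.

Let $u_z$ solve (\ref{pde}) with $\eta=z$. It depends continuously on $z$ in $H^2(\Omega)\subset C(\bar\Omega)$. For a polynomial $q$, put $v_q=\int q(z)u_z\,dT(z)$. Then
\begin{equation}
\label{system}
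\Delta v_q=k^2v_q+k^2\sum_{l=1}^d\chi_l\,v_{z_lq}\ .
\end{equation}
Number the voxels in decreasing lexicographic order of their centers. Let $\Omega_i$ be the component of $\Omega\setminus\bigcup_{l>i}\bar D_l$ that contains $\Omega\setminus B_a$, and let $\Pol_i$ be the polynomials in $z_1,\dots,z_i$. We prove by induction on $i=0,\dots,d$ that
\begin{equation}
\label{claim}
v_q=0\ \text{ in }\Omega_i\qquad\text{for all }q\in\Pol_i\ .
\end{equation}
This suffices. Indeed, for $i=d$ it says that $v_q=0$ in $\Omega$, and then the boundary condition gives $\ell f\int q\,dT=0$.

For $i=0$, the function $v_1=\int(u_z-u_0)\,dT$ vanishes on $\Gamma$ and satisfies the homogeneous boundary condition. Its Cauchy data on $\Gamma$ are thus zero, so it vanishes in $\Omega_0$. Now assume (\ref{claim}) for $i-1$.

\emph{Step 1: an exposed edge.} Consider the vertex of $D_i$ (if $n=2$), or the midpoint of the edge of $D_i$ (if $n=3$), where the first two coordinates are largest. The three other cells of the grid that touch this point are lexicographically larger than $D_i$. Hence a small ball $B$ about the point misses $\bar D_l$ for all $l>i$. The set $B\setminus\bar D_i$ is connected and contains a point whose first coordinate exceeds that of every point of $\bigcup_{l\ge i}\bar D_l$. From that point we can reach $\Omega\setminus B_a$ by increasing the first coordinate. Thus $B\setminus\bar D_i\subset\Omega_{i-1}$ and $B\subset\Omega_i$. We choose coordinates in which $B$ is centered at the origin and $B\cap D_i=B\cap Q$.

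\emph{Step 2: vanishing to infinite order.} We claim that for every integer $\sigma\ge0$,
\begin{equation}
\label{order}
v_{qz_i^j}=\Ord_{\sigma-2j}\qquad\text{for all }q\in\Pol_{i-1}\text{ and }j\ge0\ .
\end{equation}
This holds for $\sigma=0$ because the functions are bounded. Suppose that it holds for $\sigma$ and fails for $\sigma+1$. By boundedness again, it can fail only when $2j\le\sigma$. Choose a pair $(q,J)$ for which it fails, with $J$ as large as possible. Write $v^{(j)}=v_{qz_i^j}$ and $N_j=\sigma-2j$. Since $z_lq\in\Pol_{i-1}$ for $l<i$, (\ref{system}) and (\ref{order}) give
\begin{equation}
\label{chain}
\Delta v^{(j)}=k^2\chi_Qv^{(j+1)}+\Ord_{N_j}\ .
\end{equation}
We show, for $j=J,J-1,\dots,0$, that
\begin{equation}
\label{expansion}
v^{(j)}=w_j+\Ord_{N_j+1}\ ,\qquad w_j\text{ of type }(N_j,J-j)\ .
\end{equation}

By the maximality of $J$ we have $v^{(J+1)}=\Ord_{N_J-1}$. So (\ref{chain}) and Lemma~\ref{bers} give $v^{(J)}=P+\Ord_{N_J+1}$, with $P$ a harmonic polynomial. It is homogeneous of degree $N_J$ by (\ref{order}), and nonzero by the choice of $(q,J)$. This is (\ref{expansion}) for $j=J$.

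Given (\ref{expansion}) for $j+1$, let $\tilde w$ be obtained from $w_{j+1}$ by Lemma~\ref{wedge}. Then $\Delta(v^{(j)}-k^2\tilde w)=\Ord_{N_j-1}$ by (\ref{chain}). Lemma~\ref{bers} gives $v^{(j)}=k^2\tilde w+P+\Ord_{N_j+1}$, where $P$ is homogeneous of degree $N_j$ because $v^{(j)}$ and $\tilde w$ are $\Ord_{N_j}$. Since $J-j\ge1$, adding $P$ does not change the coefficient of the highest power of the logarithm. This proves (\ref{expansion}).

By the induction hypothesis on $i$, the function $v^{(0)}=v_q$ vanishes in $B\setminus\bar Q$. Divide (\ref{expansion}), for $j=0$, by $|x|^\sigma\log^J|x|$ and let $x\to0$ along rays outside $\bar Q$. We find that a nonzero harmonic polynomial vanishes on an open cone. This contradiction proves (\ref{order}). Consequently $v_q=\Ord_m$ for all $m$ and all $q\in\Pol_i$.

\emph{Step 3: unique continuation.} Let $\mathcal H$ be the closure of $\Pol_i$ in $L^2(|T|)$. Choose an orthonormal basis $q_1,q_2,\ldots\in\Pol_i$ of $\mathcal H$, and put $V=(v_{q_1},v_{q_2},\dots)$. By Bessel's inequality, $V$ is bounded and belongs to $H^2(\Omega;\ell^2)$. Moreover $|V(x)|$ is the norm of the functional $q\mapsto v_q(x)$ on $\mathcal H$, and similarly for $\Delta V$. In $\Omega_i$ only the terms $l\le i$ occur in (\ref{system}), and multiplication by these $z_l$ is bounded on $\mathcal H$. Therefore
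\begin{equation}
\label{ineq}
|\Delta V|\le C|V|\quad\text{in }\Omega_i\ .
\end{equation}
If $V=\Ord_m$ with $m\ge0$, then Lemma~\ref{bers} gives $V=P+\Ord_{m+2}$, and every component of $P$ vanishes by Step~2. Hence $V$ vanishes to infinite order at the origin.

The strong unique continuation theorem~\cite{Aro} for (\ref{ineq}) holds for $\ell^2$-valued functions. Indeed, it follows in the usual way from the Carleman inequality
\begin{equation*}
\kappa\,\big\||x|^{-\kappa-n/2}w\big\|_{L^2}\le2\,\big\||x|^{2-\kappa-n/2}\Delta w\big\|_{L^2}\ ,\qquad w\in C_c^\infty(\R^n\setminus\{0\})\ ,\quad\kappa\in\mathbb N+\tfrac12\ .
\end{equation*}
This inequality is obtained by expanding in spherical harmonics and taking the Fourier transform in $\log|x|$, and it can be squared and summed over components. Since $\Omega_i$ is connected, $V=0$ in $\Omega_i$, which is (\ref{claim}).
\end{proof}

\section{Inverse Scattering Series}

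Let $\K_1:Y\to X$ be a bounded linear operator. The inverse scattering series is $\sum_{j\ge1}\K_j(\phi)$, where for $j\ge2$
\begin{equation}
\label{recursion}
\K_j(\phi)=-\sum_{m=2}^j\ \sum_{i_1+\cdots+i_m=j}\K_1K_m\big(\K_{i_1}(\phi),\dots,\K_{i_m}(\phi)\big)\ .
\end{equation}
Equivalently, it is the formal solution, in powers of $\K_1\phi$, of
\begin{equation}
\label{fixed}
\tilde\eta+\mathcal N(\tilde\eta)=\K_1\phi\ ,\qquad\mathcal N(\eta)=\sum_{m\ge2}\K_1K_m(\eta,\dots,\eta)\ .
\end{equation}
This is the form used in~\cite{HS}. It agrees with the series of~\cite{MS} whenever $\K_1K_1\K_1=\K_1$. In that case the formal series $\sum\K_1K_m$, restricted to the range of $\K_1$, has the identity as its linear term, and the two recursions compute its right and left inverses, which coincide. Every $\K_1$ that we construct satisfies this identity.

Our main theorem has no smallness hypothesis.

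\begin{theorem}[Convergence at arbitrary contrast]
\label{global}
Let $M>0$ and
\begin{equation*}
\theta_0=\max\Big\{\frac1{2\beta-1},\frac M{2\beta+M}\Big\}<\theta<1\ .
\end{equation*}
For every voxel space $W$ there is a bounded linear operator $\K_1:Y\to W$, with $\K_1K_1=I$ on $W$, such that
\begin{equation*}
\Big\|\eta-\sum_{j=1}^N\K_j(\phi_\eta)\Big\|_\infty\le C\theta^N
\end{equation*}
for all $N\ge1$ and all $\eta\in W$ with $-1\le\eta\le M$. More generally, if $\phi\in Y$ and $\delta=\|\K_1(\phi-\phi_\eta)\|_\infty\le1/C$, then the series for $\phi$ converges absolutely and
\begin{equation*}
\Big\|\eta-\sum_{j=1}^N\K_j(\phi)\Big\|_\infty\le C(\theta^N+\delta)\ .
\end{equation*}
The constant $C$ depends only on $\beta$, $M$ and $\theta$. The $d$ components of $\K_1$ are measurements, with the single source $f$ and detectors in $\Gamma$.
\end{theorem}

\begin{proof}
The function $\psi(\zeta)=2\beta\zeta/(2\beta+\zeta)$ maps the half-plane $U=\{\operatorname{Re}\zeta>-\beta\}$ conformally onto the disk of radius $2\beta$, with $\psi(0)=0$ and $\psi'(0)=1$. Every point of $U^d$ is regular. Put $\Psi(z)=(\psi(z_1),\dots,\psi(z_d))$. We use the maximum norm on $\CC^d$ and write $\D_s$ for the closed ball of radius $2\beta s$. Then $\Psi([-1,M]^d)\subset\D_{\theta_0}$. Choose
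\begin{equation*}
\theta_0<s_1<s_2<s_3<s_4<1\qquad\text{with }s_1/s_2\le\theta\ .
\end{equation*}

The set $Z=\Psi^{-1}(\D_{s_4})$ is a product of closed disks and a neighborhood of $0$. On $Z$, each $\psi(z_i)$ is a uniform limit of polynomials without constant term. By Proposition~\ref{density} we can choose $\K_1=(L_{g_1},\dots,L_{g_d})$ so that $H(z)=\K_1\phi_z$ is as close to $\Psi$ on $Z$ as we wish. By Cauchy's estimate, $H'(0)=\K_1K_1|_W$ is then close to $I$. Replacing $\K_1$ by $H'(0)^{-1}\K_1$, we obtain $\K_1K_1=I$ on $W$, while $H$ is still arbitrarily close to $\Psi$. Using Cauchy's estimate once more, we may arrange that $E=H\circ\Psi^{-1}-I$ satisfies
\begin{equation*}
|E|\le\beta\min\{s_3-s_2,\,s_1-\theta_0\}\ ,\qquad\|E'\|\le\tfrac12\qquad\text{on }\D_{s_3}\ .
\end{equation*}

For $\zeta\in\D_{s_2}$, the map $\omega\mapsto\zeta-E(\omega)$ is a contraction of $\D_{s_3}$. Its fixed point $\omega(\zeta)$ is Lipschitz in $\zeta$ with constant $2$, is holomorphic in the interior, and vanishes at $0$. Put $\Phi=\Psi^{-1}\circ\omega$. Then $H\circ\Phi=I$ on $\D_{s_2}$, and the supremum and the Lipschitz constant of $\Phi$ are bounded in terms of $\beta$ and $s_3$.

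Near $0$ we have $H=I+\mathcal N$. By (\ref{fixed}), the homogeneous terms $\Phi_j$ of the Taylor series of $\Phi$ therefore satisfy $\Phi_j(\K_1\phi)=\K_j(\phi)$. Cauchy's estimate on complex lines through $0$ gives
\begin{equation}
\label{cauchy}
\Phi(\zeta)=\sum_j\Phi_j(\zeta)\ ,\qquad|\Phi_j(\zeta)|\le C\theta^j\qquad\text{for }\zeta\in\D_{s_1}\ .
\end{equation}

Finally, let $\eta\in[-1,M]^d$. Then $H(\eta)=\Psi(\eta)+E(\Psi(\eta))$ has norm at most $\beta(s_1+\theta_0)$. By uniqueness of the fixed point, $\omega(H(\eta))=\Psi(\eta)$, so $\Phi(\K_1\phi_\eta)=\eta$. If $\delta\le\beta(s_1-\theta_0)$, then $\K_1\phi\in\D_{s_1}$ and $|\Phi(\K_1\phi)-\eta|\le C\delta$. The theorem now follows from (\ref{cauchy}).
\end{proof}

\begin{remark}
The operator $\K_1$ does not depend on $\eta$. Its weights $g_i$ solve a linear approximation problem that involves only the forward model. The condition $\K_1K_1=I$ determines $\K_1$ only on the $d$-dimensional space $K_1W$. The pseudoinverse is set to zero on the orthogonal complement, whereas we use this freedom to control the nonlinear terms.
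\end{remark}

We turn to an arbitrary $\K_1$. Let $X_0\subset X$ be a closed subspace containing its range, and let $A>0$ be such that
\begin{equation}
\label{hyp}
\|\K_1K_j(f_1,\dots,f_j)\|\le A\mu^{j-1}\|f_1\|\cdots\|f_j\|\ ,\qquad j\ge2\ ,\quad f_i\in X_0\ .
\end{equation}
By Lemma~\ref{MSlemma}, one can always take $X_0=X$ and $A=\nu\|\K_1\|$. Define
\begin{equation*}
r=\frac{(\sqrt{1+A}-\sqrt A\,)^2}{\mu}\ ,\qquad\tau(s)=\frac{1+\mu s-\sqrt{(1+\mu s)^2-4(1+A)\mu s}}{2(1+A)\mu}\ .
\end{equation*}
The radicand has two simple positive zeros, the smaller of which is $r$, and
\begin{equation*}
\tau(r)=\frac1\mu\Big(1-\sqrt{\frac A{1+A}}\,\Big)\le\frac1{\mu(1+A)}\ .
\end{equation*}
The next theorem is proved by the classical method of majorants and holds in any Banach spaces.

\begin{theorem}[Convergence, stability and error for general $\K_1$]
\label{radius}
Assume (\ref{hyp}) and let $\|\K_1\phi\|\le s\le r$. Then $\sum_j\|\K_j(\phi)\|\le\tau(s)$, and the sum $\tilde\eta$ of the series satisfies
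\begin{equation*}
\Big\|\tilde\eta-\sum_{j=1}^N\K_j(\phi)\Big\|\le\tau(r)\,(s/r)^{N+1}\ .
\end{equation*}
If also $\|\K_1\phi'\|\le s<r$, with corresponding sum $\tilde\eta'$, then
\begin{equation*}
\|\tilde\eta-\tilde\eta'\|\le\tau'(s)\,\|\K_1(\phi-\phi')\|\ .
\end{equation*}
If $\phi=\phi_\eta$ with $\eta\in X_0$ and $\|\eta\|<\tau(r)$, then
\begin{equation*}
\|\eta-\tilde\eta\|\le\Big(1+A-\frac A{(1-\mu\|\eta\|)(1-\mu\tau(s))}\Big)^{-1}\|(I-\K_1K_1)\eta\|\ .
\end{equation*}
\end{theorem}

\begin{proof}
The function $\tau$ solves $\tau=s+A\mu\tau^2/(1-\mu\tau)$. Its Taylor coefficients thus obey
\begin{equation*}
\tau_1=1\ ,\qquad\tau_j=\sum_{m=2}^jA\mu^{m-1}\sum_{i_1+\cdots+i_m=j}\tau_{i_1}\cdots\tau_{i_m}\ .
\end{equation*}
They are positive. The series $\sum\tau_js^j$ has radius of convergence exactly $r$, and $\sum\tau_jr^j=\tau(r)$ by monotone convergence. Induction in (\ref{recursion}) gives $\|\K_j(\phi)\|\le\tau_js^j$, which proves the first assertions. Since $\tau(r)<1/\mu$, we may sum (\ref{recursion}) over $j$ and rearrange, so $\tilde\eta$ solves (\ref{fixed}).

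Let $f_1,f_2\in X_0$ with $\|f_i\|\le t_i<1/\mu$. Changing one argument of each $K_j$ at a time, we get
\begin{equation*}
\|\mathcal N(f_1)-\mathcal N(f_2)\|\le\kappa(t_1,t_2)\|f_1-f_2\|\ ,\qquad\kappa(t_1,t_2)=\frac A{(1-\mu t_1)(1-\mu t_2)}-A\ .
\end{equation*}
Differentiating the equation for $\tau$ gives $1-\kappa(\tau(s),\tau(s))=1/\tau'(s)$. The stability estimate follows by subtracting the two equations (\ref{fixed}). For the error estimate, subtract (\ref{fixed}) from $\eta+\mathcal N(\eta)=\K_1\phi_\eta+(I-\K_1K_1)\eta$ and use $\kappa(\|\eta\|,\tau(s))<\kappa(\tau(r),\tau(r))=1$.
\end{proof}

For $A=\nu\|\K_1\|$ we have $\mu r>1/(4A+2)\ge1/(5A_*)$, while the radius (\ref{HSradius}) is less than $1/(16\mu A_*)$. No further gain is possible under these hypotheses.

\begin{theorem}[Optimality of the radius]
\label{optimal}
\leavevmode
\begin{enumerate}
\item[(i)] For every $A\ge1$ there is a scalar series with $|K_j|\le\nu\mu^{j-1}$, $\K_1=K_1^{-1}$ and $\nu|\K_1|=A$, whose inverse series diverges whenever $|\K_1\phi|>r$.
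\item[(ii)] In the diffuse wave problem, for every $A>0$ and $\epsilon>0$ there is a $\K_1$ of rank one, satisfying $\K_1K_1\K_1=\K_1$ and (\ref{hyp}) on its range, whose inverse series diverges whenever $\|\K_1\phi\|\ge r+\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $K_1=\nu/A$ and $K_j=-\nu\mu^{j-1}$ for $j\ge2$. Then $\K_j(\phi)=\tau_j(\K_1\phi)^j$.

For (ii), let $D$ be a cube and $w=\chi_D/\|\chi_D\|$. The norm of the operator $Gw$ on $C(B_a)$ is at most $\sup_{x\in B_a}\|G(x,\cdot)\|_{L^{p'}(D)}$, which tends to zero as $D$ shrinks. We can therefore fix $D$ so that $zw$ is regular for $|z|\le2/\mu$. Let $J\ge2$. By Proposition~\ref{density}, there is a measurement $L$ for which $H_J(z)=L\phi_{zw}$ approximates
\begin{equation*}
z-A\Big(1-\frac1J\Big)\sum_{j=2}^J\mu^{j-1}z^j
\end{equation*}
on that disk as closely as we wish. After rescaling $L$, we may assume that $H_J'(0)=1$ and that the $j$th Taylor coefficients of the two functions differ by at most $A\mu^{j-1}/J$ for all $j$. Then $\K_1\phi=(L\phi)w$ satisfies $\K_1K_1\K_1=\K_1$, and (\ref{hyp}) holds on its range. The inverse scattering series is $\Phi^J(L\phi)w$, where $\Phi^J$ is the power series inverse to $H_J$. As $J\to\infty$, the $j$th coefficient of $\Phi^J$ tends to $\tau_j$.

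Suppose that every $\Phi^J$ converges in the open disk of radius $R=r+\epsilon$. By the analytic Fredholm theorem $H_J$ is meromorphic on $\CC$, so $H_J\circ\Phi^J=I$ throughout the disk. Hence $\Phi^J$ is univalent. By Littlewood's coefficient bound for univalent functions~\cite{Duren}, its $j$th coefficient is at most $ejR^{1-j}$ in modulus. The same bound then holds for $\tau_j$, which is impossible because $R>r$.
\end{proof}

\section{Dependence on the Regularization}

We now drop the assumption that $\eta$ lies in a known subspace, and ask whether the series can be controlled on a ball whose radius does not depend on the regularization. Fix $0<b<a$. In this section $c$ and $C$ denote positive constants that depend only on $\Omega,a,b,k,\ell$ and $p$.

For $g\in Y^*$ and $y,y'\in\Omega$, put
\begin{equation*}
h(y,y')=\tfrac12\,g\big(G(\cdot,y)\otimes G(\cdot,y')+G(\cdot,y')\otimes G(\cdot,y)\big)\ .
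\end{equation*}
Then $(\Delta_y+\Delta_{y'})h=2k^2h$, and
\begin{equation}
\label{gK}
g\big(K_j(\eta,\dots,\eta)\big)=(-1)^{j+1}k^{2j}\int_{B_a^j} h(y_1,y_j)\prod_{l=1}^{j-1}G(y_l,y_{l+1})\prod_{l=1}^j\eta(y_l)\,dy_l\ .
\end{equation}
The linear term involves $h$ only on the diagonal. The next lemma shows that the nonlinear data control $h$ off the diagonal as well.

\begin{lemma}
\label{kernel}
Let $0<t\le1$ and $\Lambda=\sup\{|g(\phi_\eta)|:0\le\eta\le t\}$. Then for $y,y'\in B_a$,
\begin{equation*}
\big(a-\max\{|y|,|y'|\}\big)^{2n}\,|h(y,y')|\le Ct^{-2}\Lambda\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let the left side attain its maximum, which we may assume positive, at $(y,y')$. Put $\delta=a-\max\{|y|,|y'|\}$ and $h_0=|h(y,y')|$. Then $|h|\le4^nh_0$ on $B_{a-\delta/2}\times B_{a-\delta/2}$. By the interior gradient estimate, there is a constant $\epsilon\in(0,1/4)$, depending only on $k$, $a$ and $n$, such that $h$ differs from $h(y,y')$ by at most $h_0/2$ on the product of the balls of radius $\epsilon\delta$ about $y$ and $y'$. Let $\chi$ and $\chi'$ be the indicator functions of these balls, which may overlap. By (\ref{green}),
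\begin{equation*}
I_0=k^4\iint\chi(y_1)G(y_1,y_2)\chi'(y_2)\,dy_1dy_2\ge c\,\delta^{2n}\ .
\end{equation*}

Put $s=2^{-2n-5}t$ and expand $g(\phi_{s\chi+s\chi'}-\phi_{s\chi}-\phi_{s\chi'})$ using (\ref{gK}). The result is a sum over the words in the letters $\chi,\chi'$ that contain both letters. The two words of length two contribute together at least $s^2h_0I_0$ in modulus. A word of length $j\ge3$ has two adjacent letters that differ. Bound $|h|$ by $4^nh_0$ and integrate out the other variables from the two ends, using (\ref{green}). This shows that the word contributes at most $4^ns^jh_0I_0$. There are at most $2^j$ words of length $j$, and $4^n\sum_{j\ge3}(2s)^j\le2^{2n+4}s^3\le s^2/2$. Hence
\begin{equation*}
3\Lambda\ge\tfrac12s^2h_0I_0\ge c\,t^2\delta^{2n}h_0\ .\qedhere
\end{equation*}
\end{proof}

We say that $\K_1$ \emph{resolves $d$ degrees of freedom} if $\|\K_1K_1w\|\ge\frac12\|w\|$ for all $w$ in some $d$-dimensional space of functions supported in $B_b$. If a sequence of regularizations satisfies $\K_1K_1\to I$ strongly, then it eventually resolves any given number of degrees of freedom. We define the \emph{admissible contrast} by
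\begin{equation*}
\rho(\K_1)=\sup\Big\{t\in[0,1]:\ \sum_j\|\K_j(\phi_\eta)\|\le1\ \text{ whenever }0\le\eta\le t\Big\}\ .
\end{equation*}

\begin{theorem}[Contrast and resolution]
\label{blowup}
If a bounded linear operator $\K_1:Y\to X$ resolves $d\ge1$ degrees of freedom, then
\begin{equation*}
\sup_{0\le\eta\le t}\|\K_1\phi_\eta\|\ge c\,t^2\exp(cd^{1/n})\qquad\text{for }0<t\le1\ .
\end{equation*}
In particular, $\rho(\K_1)\le C\exp(-cd^{1/n})$.
\end{theorem}

\begin{proof}
Call the supremum $\Lambda_1$. Let $g=\lambda\circ\K_1$, where $\lambda\in X^*$ has norm one. By Lemma~\ref{kernel}, $|h|\le Ct^{-2}\Lambda_1$ on a fixed neighborhood of $B_b\times B_b$. The function $h(y,y')\cos(\sqrt2k\sigma)$ is harmonic in the $2n+1$ variables $(y,y',\sigma)$. By the derivative estimates for harmonic functions, we can partition $B_b$ into $N_0$ small pieces, independent of $g$, with the following property. For every $N\ge0$, on each piece $h(y,y)$ differs from a polynomial of degree less than $N$ by at most $C2^{-N}t^{-2}\Lambda_1$.

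These piecewise polynomials form a space of dimension at most $N_0N^n$. Take the largest $N$ with $N_0N^n<d$. The resolved space then contains a unit vector $w$ whose integral against each of them vanishes. Choose $\lambda$ with $\lambda(\K_1K_1w)\ge\frac12$. Then
\begin{equation*}
\tfrac12\le k^2\Big|\int h(y,y)w(y)\,dy\Big|\le C2^{-N}t^{-2}\Lambda_1\ ,
\end{equation*}
and $N\ge(d/N_0)^{1/n}-1$.
\end{proof}

The usual regularized pseudoinverse attains this bound, up to the constant in the exponent. Let $p=2$, and let $\K_1^\alpha$ be the pseudoinverse of $K_1$ in which the singular values below $\alpha$ are discarded.

\begin{theorem}[Truncated singular value decomposition]
\label{svd}
There is a constant $\gamma>0$ such that, for all small $\alpha$, the operator $\K_1^\alpha$ resolves at least $c\log^n(1/\alpha)$ degrees of freedom and
\begin{equation*}
c\,\alpha\le\rho(\K_1^\alpha)\le C\alpha^\gamma\ .
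\end{equation*}
In particular, for every $d$ some $\K_1$ resolves $d$ degrees of freedom and satisfies $\rho(\K_1)\ge\exp(-Cd^{1/n})$.
\end{theorem}

\begin{proof}
The operator $P=\K_1^\alpha K_1$ is an orthogonal projection, and $\|(I-P)K_1^*\|\le\alpha$. We use the exponentials of Calder\'on~\cite{Cal}. For $\xi\in\R^n$, choose measurably a unit vector $\xi^\perp$ orthogonal to $\xi$, and put
\begin{equation*}
\zeta_\pm=\tfrac i2\xi\pm\sqrt{k^2+|\xi|^2/4}\ \xi^\perp\ .
\end{equation*}
Since $\zeta_\pm\cdot\zeta_\pm=k^2$, the function $e^{\zeta_\pm\cdot y}$ is the incident wave produced by the source $f_\pm=(\ell^{-1}+\dn)e^{\zeta_\pm\cdot x}$. Hence $e^{i\xi\cdot y}=K_1^*g_\xi$, where $g_\xi=k^{-2}f_+\otimes f_-$ and $\|g_\xi\|\le Ce^{C|\xi|}$.

Let $V_N$ be spanned by the Dirichlet eigenfunctions of $B_b$ with eigenvalues at most $N^2$, extended by zero. By Weyl's law, $\dim V_N\ge cN^n$ for large $N$. If $w\in V_N$, then $\|\nabla w\|\le N\|w\|$, so the part of $w$ with frequencies $|\xi|>4N$ has norm at most $\|w\|/4$. On $B_a$, the remaining part equals $K_1^*g$, where $g$ is a superposition of the $g_\xi$ and $\|g\|\le Ce^{CN}\|w\|$. Thus
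\begin{equation*}
\|(I-P)w\|\le\big(\tfrac14+C\alpha e^{CN}\big)\|w\|\le\tfrac12\|w\|
\end{equation*}
when $N=c\log(1/\alpha)$ and $\alpha$ is small. This proves the statement on resolution. The upper bound on $\rho$ follows from Theorem~\ref{blowup}.

For the lower bound, apply Theorem~\ref{radius} with $X_0=X$ and $A=\nu/\alpha$. If $\|\eta\|\le1/(8\mu(1+A))$, which holds when $0\le\eta\le c\alpha$, then
\begin{equation*}
\|\K_1^\alpha\phi_\eta\|\le\|\eta\|+\frac{A\mu\|\eta\|^2}{1-\mu\|\eta\|}\le2\|\eta\|\le r\ .
\end{equation*}
The sum of the norms of the terms is at most $\tau(r)$, which is less than $1$ for small $\alpha$. The last assertion follows by taking $\log(1/\alpha)=Cd^{1/n}$.
\end{proof}

\section{Scalar Waves}

The main theorem does not depend on the decay of diffuse waves. Consider the equation
\begin{equation*}
\Delta u+k^2(1+\eta)u=0
\end{equation*}
in $\R^3$, with sources on $\partial\Omega$ and the outgoing radiation condition. We assume that $\R^3\setminus\bar\Omega$ is connected, and take $\Gamma=\partial\Omega$. Now $G(x,y)=e^{ik|x-y|}/(4\pi|x-y|)$ and $u=u_0+k^2G(\eta u)$. The data and the operators $K_j$ are defined as in Section~2, with each explicit factor $k^2$ replaced by $-k^2$. The bounds of Lemma~\ref{MSlemma} hold with different constants~\cite{MS}, so Theorem~\ref{radius} applies as it stands.

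\begin{theorem}[Arbitrary contrast and frequency]
For every $k>0$, $M>0$ and voxel space $W$, the conclusions of Theorem~\ref{global} hold for scalar waves, with constants $\theta<1$ and $C$ that depend on $k$, $M$ and $W$.
\end{theorem}

\begin{proof}
We first check Proposition~\ref{density}. Steps 1--3 are unaffected by the sign of $k^2$. At the start of the induction, $v_1=\int(u_z-u_0)\,dT$ is outgoing and vanishes on $\partial\Omega$. It vanishes outside $\Omega$ by uniqueness for the exterior Dirichlet problem~\cite{CK}, and hence in $\Omega_0$ by analyticity. At the end, $v_q$ is continuous, outgoing and zero in $\Omega$, so it is zero everywhere. The jump of its normal derivative across $\partial\Omega$ is $-f\int q\,dT$, and therefore $\int q\,dT=0$.

By Rellich's lemma and unique continuation, every real bounded $\eta$ is regular; see~\cite[Chapter 8]{CK}. By compactness, $[-1,M]$ has a bounded convex open neighborhood $U\subset\CC$ such that every point of $U^d$ is regular. Let $\psi$ map $U$ conformally onto a disk about the origin, with $\psi(0)=0$ and $\psi'(0)=1$, and let $R$ be the radius of the disk. Repeat the proof of Theorem~\ref{global} with this $\psi$, with $R$ in place of $2\beta$, and with $\theta_0=\max_{[-1,M]}|\psi|/R<1$. The polynomial approximation of $\psi$ is now supplied by Runge's theorem.
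\end{proof}

\section{Discussion}

Whether the inverse series needs weak scattering depends on what is known about the absorption. On a voxel space it does not, provided the linear inverse is suitably chosen. Without such knowledge, the contrast at which the terms stay bounded is exponentially small in the resolution, for every choice of the linear inverse.

These results have three limitations. First, Theorem~\ref{global} gives no upper bound on $\|\K_1\|$, so it does not quantify the sensitivity to noise in $\phi$. If the voxels lie in $B_b$, Theorem~\ref{blowup} shows that this norm is at least $c\exp(cd^{1/n})$. Second, the proof uses the edges of the voxels, and we do not know whether Theorem~\ref{global} holds for every finite-dimensional space of absorptions. Third, Theorem~\ref{blowup} shows that the terms of the series become exponentially large. This rules out any version of the term-by-term estimates of~\cite{MS,HS} that is uniform in the regularization, but it does not exclude convergence after cancellation among large terms.

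\end{document}
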